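\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}

\title{A martingale proof of the sharp eigenvalue bound\\
for conformal Skorokhod embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mariano and Panzo proved a sharp lower bound for the principal Dirichlet
eigenvalue of a domain solving the conformal Skorokhod embedding problem.
Their proof rests on a theorem about projections of harmonic measure, which
they obtain from Beurling's projection theorem. We derive the bound directly
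from two applications of optional stopping, without any information about the
boundary of the domain. We also give short martingale proofs of their theorem
on harmonic measure and of the extremality of their Grim Reaper domain.
Neither simple connectivity nor conformal invariance is used.
\end{abstract}

\noindent\textbf{Keywords:} conformal Skorokhod embedding; principal
eigenvalue; optional stopping; harmonic measure; Grim Reaper curve.

\smallskip
\noindent\textbf{AMS MSC 2020:} Primary 60G40, 60J65; Secondary 60G44, 30C85.

\section{Introduction}

Let $W=X+iY$ be Brownian motion in the complex plane, with filtration
$(\mathcal{F}_t)$ and law $\Prob_z$ when started from $z$. For an open set
$D$, put $\tau_D=\inf\{t\geq0:W_t\notin D\}$. Fix a centered probability
distribution $\mu$ on $\mathbb{R}$ with finite positive variance. A simply
connected domain $D\ni0$ solves the \emph{conformal Skorokhod embedding
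problem} (CSEP) for $\mu$ if, under $\Prob_0$,
\begin{equation}\label{eq:CSEP}
X_{\tau_D}\sim\mu\qquad\text{and}\qquad\E_0[\tau_D]<\infty.
\end{equation}
Gross \cite{Gross} posed this problem and proved that it always has a
solution. Boudabra and Markowsky \cite{BM1} extended his construction to
distributions with a finite moment of order $p>1$, obtaining domains with
$\E_0[\tau_D^{p/2}]<\infty$.

A distribution can have several solution domains. Mariano and Panzo \cite{MP}
proposed comparing them through the \emph{rate}
\begin{equation}\label{eq:rate}
\lambda(D)=-\lim_{t\to\infty}\frac1t\log\Prob_0(\tau_D>t),
\end{equation}
which is half the principal Dirichlet eigenvalue of $D$, see
\cite[Section 3.1]{Sznitman}. They proved that
$\lambda(D)\geq\pi^2/(2\ell^2)$, where $\ell$ is the diameter of the support
of $\mu$. For the uniform distribution $\mathrm{U}[-1,1]$ they found a domain
$\UU$, bounded by a Grim Reaper curve, which gives equality. Boudabra and
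Markowsky \cite{BM2} then constructed a domain giving equality for each $\mu$,
referring to \cite{MP} for the proof of the inequality.

That proof has three stages. First, harmonic measure of a simply connected
domain is shown to charge every neighborhood of every boundary point. This
takes Harnack's inequality, Beurling's projection theorem, a topological
argument and a computation in a slit disk. Second, this full support property
is combined with a result of Burkholder \cite{Burkholder} to place $D$ inside
a vertical strip of width $\ell$. Third, domain monotonicity of the eigenvalue
is applied. The first stage can be replaced by a probabilistic argument of
Markowsky \cite{Mark18}, which is how the full support property enters the
recent work \cite{Boudabra} on the CSEP. Either way, one has to study Brownian
motion near an arbitrary boundary point of a simply connected domain.

The \textbf{main goal} of this paper is to show that all three stages can be
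omitted. The rate depends only on the law of $\tau_D$, so it is enough to
confine the \emph{stopped path} to the strip. This is immediate, because
$X_{t\wedge\tau_D}$ is a conditional expectation of $X_{\tau_D}$. The
resulting proof of the lower bound, Theorem \ref{thm:lower}, is given in
Section \ref{sec:lower} and needs no lemma.

We also recover the two results that accompany the bound in \cite{MP}.
Theorem \ref{thm:U} is the extremality of $\UU$, whose exit law we read off
from a single trigonometric identity. Theorem \ref{thm:support} is the theorem
on projections of harmonic measure, which we prove for arbitrary domains. These
include domains such as a punctured disk, for which the full support property
is false.

The three theorems are due to Mariano and Panzo, apart from the weaker
hypotheses, and the devices we use are classical. In particular, it is well
known in the theory of the one-dimensional Skorokhod problem that a uniformly
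integrable embedding stays in the convex hull of the support of its target; see
\cite{Obloj,Hobson} for that theory. Our contribution is to observe that this
fact, which we prove where it is needed, replaces the boundary analysis. We
have not found this observation in the literature on the CSEP.

\section{Main Results}\label{sec:main}

We begin by recalling two forms of optional stopping at the bounded time
$t\wedge\tau_D$. The martingale $X_t^2-t$ gives
\begin{equation}\label{eq:Wald}
\E_0\big[X_{t\wedge\tau_D}^2\big]=\E_0[t\wedge\tau_D].
\end{equation}
Next, if $u$ is smooth on $\CC$ and $\frac12\Delta u=-\kappa u$ for a constant
$\kappa\geq0$, then $e^{\kappa t}u(W_t)$ is a local martingale by It\^o's
formula. When $u$ is bounded on $D$, it follows that
\begin{equation}\label{eq:stop}
u(z)=\E_z\big[e^{\kappa(t\wedge\tau_D)}u(W_{t\wedge\tau_D})\big],
\qquad z\in D.
\end{equation}
We also use Doob's theorem that a continuous $L^2$-bounded martingale $M$
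converges almost surely and in $L^2$, with
$M_t=\E[M_\infty\mid\mathcal{F}_t]$.

The first result is the lower bound of \cite[Theorem 2]{MP}, with the
topological hypothesis removed.

\begin{thm}\label{thm:lower}
Let $D\subset\CC$ be an open set which contains $0$ and satisfies
\eqref{eq:CSEP}. Let $\alpha$ and $\beta$ be the infimum and supremum of the
support of $\mu$. Then
\[
\lambda(D)\geq\frac{\pi^2}{2(\beta-\alpha)^2},
\]
where the right-hand side is $0$ if the support is unbounded.
\end{thm}

The second result is \cite[Theorem 3]{MP}, which shows that the constant
cannot be improved.

\begin{thm}\label{thm:U}
Put $h(x)=-\frac2\pi\log\left(2\cos\frac{\pi x}{2}\right)$ for $|x|<1$, and let
\[
\UU=\{x+iy:|x|<1,\ y>h(x)\}.
\]
Then $\UU$ solves the CSEP for $\mathrm{U}[-1,1]$, and every solution $D$ for
this distribution satisfies $\lambda(D)\geq\lambda(\UU)=\pi^2/8$.
\end{thm}

\begin{rem}
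Mariano and Panzo also give an upper bound \cite[Theorem 1]{MP}. Let $C_2$ be
the supremum of $\lambda(D)\sup_z\E_z[\tau_D]$ over planar domains of positive
rate. For a solution domain, \eqref{eq:Wald} and Fatou's lemma give
$\Var\mu\leq\E_0[\tau_D]$, whence $\lambda(D)\leq C_2/\Var\mu$. The same
reasoning applies to each coordinate in $\mathbb{R}^d$. This is their
argument, and we claim no simplification of it or of the numerical estimate of
$C_2$ that they quote from the literature.
\end{rem}

\section{Orthogonal Projection of Harmonic Measure}\label{sec:support}

In this section we show that the domain itself, and not only the stopped path,
is confined by the support of the exit law. Nothing here is needed for
Theorem \ref{thm:lower}. If $D$ is a domain containing $0$, then
$\{\Real z:z\in D\}$ is an open interval $(a,b)$, possibly unbounded. When
$\tau_D$ is almost surely finite, we write $\alpha$ and $\beta$ for the
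essential infimum and supremum of $X_{\tau_D}$ under $\Prob_0$. The simply
connected case of the following statement is \cite[Theorem 4]{MP}.

\begin{thm}\label{thm:support}
Let $D\subset\CC$ be any domain containing $0$. If $b<\infty$ or
$\E_0[\tau_D]<\infty$, then $\tau_D$ is almost surely finite and $\beta=b$. If
$a>-\infty$ or $\E_0[\tau_D]<\infty$, then $\tau_D$ is almost surely finite
and $\alpha=a$.
\end{thm}

To pass from paths to points of $D$, we need the standard fact that Brownian
motion can reach any part of a domain before leaving it. We include a proof by
the usual walk on circles. Write $B_r(z)$ for the open disk with center $z$
and radius $r$.

\begin{lem}\label{lem:reach}
If $D$ is a domain containing $0$ and $V\subset D$ is open and nonempty, then
$\Prob_0(W_s\in V,\ s<\tau_D)>0$ for some $s>0$.
\end{lem}

\begin{proof}
Subdivide a path in $D$ from $0$ to a point of $V\setminus\{0\}$ to get points
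$0=z_0,z_1,\dots,z_n$ with $z_n\in V$, $r_j:=|z_j-z_{j-1}|>0$ and
$B_{2r_j}(z_{j-1})\subset D$. Choose $0<\epsilon<\min_j r_j$ with
$B_\epsilon(z_n)\subset V$. Let $\sigma_0=0$, and let $\sigma_j$ be the first
time after $\sigma_{j-1}$ at which $W$ is at distance $r_j$ from
$W_{\sigma_{j-1}}$.

By the strong Markov property and rotation invariance, the increments
$W_{\sigma_j}-W_{\sigma_{j-1}}$ are independent and uniform on the circles
$|w|=r_j$. So with positive probability each differs from $z_j-z_{j-1}$ by
less than $\epsilon/n$. On this event $|W_{\sigma_j}-z_j|<\epsilon$ for all
$j$, so $W$ stays in $B_{2r_j}(z_{j-1})$ during $[\sigma_{j-1},\sigma_j]$ and
visits $V$ before $\tau_D$. By continuity it does so at a positive rational
time, and there are only countably many of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
By reflection it suffices to prove the first assertion. Either hypothesis makes
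$\tau=\tau_D$ almost surely finite, since $X$ hits every real number. Path
continuity gives $\beta\leq b$. Suppose that $\beta<b$, and consider the
nonnegative submartingale
\[
S_t=(X_{t\wedge\tau}-\beta)^+ .
\]
It is bounded in $L^2$: if $b<\infty$ then $S_t\leq b-\beta$, and if
$\E_0[\tau]<\infty$ we use \eqref{eq:Wald}. It converges almost surely to
$(X_\tau-\beta)^+=0$, and hence also in $L^1$. As $\E_0[S_t]$ is nonnegative
and nondecreasing, it must vanish for all $t$. This contradicts
Lemma \ref{lem:reach} for the nonempty open set
$V=\{z\in D:\Real z>\beta\}$.
\end{proof}

\begin{rem}
This argument is a Phragm\'en--Lindel\"of principle for the function
$\Real z$. For the link between such principles and moments of exit times, see
\cite{Burkholder,Mark15}.
\end{rem}

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
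Write $\tau=\tau_D$ and $\ell=\beta-\alpha>0$. Since $\lambda(D)\geq0$, we may
assume $\ell<\infty$. By \eqref{eq:Wald} and $\E_0[\tau]<\infty$, the
martingale $X_{t\wedge\tau}$ is bounded in $L^2$. Its limit $X_\tau$ has law
$\mu$, so for each $t$,
\begin{equation}\label{eq:confine}
X_{t\wedge\tau}=\E_0[X_\tau\mid\mathcal{F}_t]\in[\alpha,\beta]
\quad\text{almost surely.}
\end{equation}
Let $m=(\alpha+\beta)/2$ and $0<k<\pi/\ell$. The bounded function
$u(x+iy)=\cos\big(k(x-m)\big)$ satisfies $\frac12\Delta u=-\frac{k^2}{2}u$,
and it is at least $\cos(k\ell/2)>0$ when $x\in[\alpha,\beta]$. Hence
\eqref{eq:stop} and \eqref{eq:confine} give
\[
1\geq u(0)=\E_0\Big[e^{k^2(t\wedge\tau)/2}\,u(W_{t\wedge\tau})\Big]
\geq\cos(k\ell/2)\,e^{k^2t/2}\,\Prob_0(\tau>t).
\]
By \eqref{eq:rate}, $\lambda(D)\geq k^2/2$. Now let $k\uparrow\pi/\ell$.
\end{proof}

\begin{rem}
In Theorems \ref{thm:lower} and \ref{thm:support}, the condition
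$\E_0[\tau_D]<\infty$ can be weakened to $\E_0[\tau_D^{1/2}]<\infty$, which
covers the domains of \cite{BM1}. Indeed, the Burkholder--Davis--Gundy
inequality $\E_0[\sup_{t\leq\tau_D}|X_t|]\leq C\,\E_0[\tau_D^{1/2}]$ lets us
use dominated convergence in place of $L^2$-boundedness.
\end{rem}

\subsection{Proof of Theorem \ref{thm:U}}

As in \cite{MP}, we bound $\lambda(\UU)$ from above by inscribing long
rectangles. The estimate we need is a familiar case of domain monotonicity. We
derive it from \eqref{eq:stop}, so that no spectral theory is required.

\begin{lem}\label{lem:rectangle}
If a domain $D\ni0$ contains a rectangle $R=(x_0,x_0+p)\times(y_0,y_0+q)$,
then $\lambda(D)\leq\kappa:=\frac{\pi^2}{2}\left(p^{-2}+q^{-2}\right)$.
\end{lem}

\begin{proof}
The function $u(x+iy)=\sin\frac{\pi(x-x_0)}{p}\sin\frac{\pi(y-y_0)}{q}$
satisfies $\frac12\Delta u=-\kappa u$, vanishes on $\partial R$, and has
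$0<u\leq1$ in $R$. Applying \eqref{eq:stop} in $R$ gives
$\Prob_z(\tau_R>t)\geq e^{-\kappa t}u(z)$ for $z\in R$. Take $s$ from
Lemma \ref{lem:reach} with $V=R$. By the Markov property,
\[
\Prob_0(\tau_D>s+t)\geq
e^{-\kappa t}\,\E_0\big[u(W_s);\ W_s\in R,\ s<\tau_D\big],
\]
and the last expectation is positive and independent of $t$.
\end{proof}

To find the exit law we use the entire function $F(z)=e^{i\pi z/2}-1$. It
inverts the parametrization $-\frac{2i}{\pi}\log(1+w)$ of $\UU$ by the unit
disk that appears in \cite{BM2}, but we only need its values at $0$ and on
$\partial\UU$. Optional stopping was used to identify the exit law of a
half-plane in \cite{CJM}.

\begin{proof}[Proof of Theorem \ref{thm:U}]
The function $h$ is even and convex, has minimum $h(0)<0$, and tends to
$\infty$ at $\pm1$. So $\UU$ is a convex domain containing $0$, and its
boundary is the graph of $h$. Write $\tau=\tau_\UU$. Since
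$|X_{t\wedge\tau}|\leq1$, \eqref{eq:Wald} gives $\E_0[\tau]\leq1$.

The function $F$ is bounded on $\UU$, because $\Imaginary z>h(0)$ there. On
the boundary,
\[
F\big(x+ih(x)\big)=2\cos\Big(\frac{\pi x}{2}\Big)\,e^{i\pi x/2}-1=e^{i\pi x}.
\]
Apply \eqref{eq:stop} with $\kappa=0$ to the real and imaginary parts of
$F^n$, and let $t\to\infty$. By bounded convergence,
\[
\E_0\big[e^{i\pi nX_\tau}\big]=\E_0\big[F(W_\tau)^n\big]=F(0)^n=0,
\qquad n\geq1.
\]
By conjugation, the left-hand side also vanishes for $n\leq-1$. A measure on
the unit circle is determined by its Fourier coefficients, so
$e^{i\pi X_\tau}$ is uniform on the circle. As $|X_\tau|<1$, this means
$X_\tau\sim\mathrm{U}[-1,1]$. Thus $\UU$ solves the CSEP.

Finally, $\UU$ contains $(-c,c)\times(h(c),h(c)+q)$ for all $0<c<1$ and $q>0$.
Letting $c\uparrow1$ and $q\to\infty$ in Lemma \ref{lem:rectangle} gives
$\lambda(\UU)\leq\pi^2/8$. By Theorem \ref{thm:lower}, every solution for
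$\mathrm{U}[-1,1]$, including $\UU$, has rate at least $\pi^2/8$.
\end{proof}

\end{document}
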